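\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\wt}{\omega_{tr}}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp Aubry threshold and phonon gap of a trapped ion chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous analysis of the lowest phonon frequency $\omega_0$ of $N$ ions in a harmonic trap and a periodic potential of amplitude $K$, with the full Coulomb interaction. At every central density of $\nu$ ions per period, the ground state has a gap independent of $N$ once $K$ exceeds an explicit value. At high density we locate the Aubry transition sharply, at $K_*=\nu\ln\nu/\pi$. For every $\varepsilon>0$ and all large $\nu$, the frequency $\omega_0$ tends to zero with growing $N$ if $K\le(1-\varepsilon)K_*$, while $\omega_0^2\ge K/8$ if $K\ge(1+\varepsilon)K_*$. Thus the cubic law $K_c\propto\nu^3$, obtained from the standard map, fails for dense chains. We find the high density limit of $\omega_0^2/K$ throughout the Aubry phase and show that it jumps from $0$ to $1/8$ at the transition. The lower bound on the gap also holds for all metastable configurations with the same maximal filling, and it confines a recoil pulse to one well for a time that does not depend on $N$.
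\end{abstract}

\maketitle

\section{Introduction}

In the Cirac-Zoller quantum computer \cite{cz}, qubits communicate through the vibrations of an ion chain. If ions are added at fixed spacing, the lowest vibration frequency tends to zero and the gates slow down. Shepelyansky \cite{dls} suggested avoiding this by pinning the chain with an optical lattice. Loye, Lages and Shepelyansky \cite{lls} tested the idea numerically on chains of up to a few hundred ions, at the golden mean density $\nu_g=1.618\ldots$. In the pinned phase they observed a phonon gap that does not change with the number of ions $N$. They also observed similar gaps in many metastable configurations, and a weak spreading of recoil pulses.

The pinning is an Aubry transition \cite{aubry}. Below a critical lattice amplitude $K_c$ the chain slides along a Kolmogorov-Arnold-Moser (KAM) curve, and above it the chain is locked. For ions this was first studied in \cite{gzs}. Keeping nearest neighbors only, and replacing the resulting map locally by the standard map, one obtains
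\begin{equation}
K_c\approx0.034\,(\nu/\nu_g)^3\approx0.008\,\nu^3 ,
\label{cubic}
\end{equation}
where $\nu$ is the number of ions per lattice period. This law was compared with simulations for $0.5\le\nu\le1.7$ in \cite{zls} and is used in \cite{lls}. The long-range interaction has also been treated in a continuum approximation \cite{menu}. Signatures of the transition have been seen in small ion crystals \cite{bylinskii,kiethe}.

The rigorous results known to us concern infinite chains without a trap. For nearest neighbor chains, a phonon gap is equivalent to uniform hyperbolicity \cite{amb} and is present near the anti-integrable limit \cite{aa}. An and Su \cite{ansu} recently proved, in almost periodic media, that anti-integrable equilibria have a gap and KAM equilibria do not. KAM theory is also available for long-range forces of sufficiently fast decay \cite{llave}. These results apply at large or at small coupling and do not locate the transition.

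Here we treat the trapped Coulomb chain of \cite{lls} itself. We prove that an $N$-independent gap exists at every density. At high density we bring the pinned and the sliding estimates together, which determines both the threshold and the value of the gap.

Section~\ref{s2} defines the model and Section~\ref{s3} states the results. The Aubry phase is treated in Section~\ref{s4}, the KAM phase in Section~\ref{s5}, and recoil pulses in Section~\ref{s6}. Section~\ref{s7} discusses the results and their limits. The Appendices contain the remaining proofs.

\section{System description}
\label{s2}

In the units of \cite{lls} the Hamiltonian is $\sum_iP_i^2/2+E(x)$, where $x_1<\dots<x_N$ and
\begin{equation}
E(x)=\sum_i\Big(\frac{\wt^2x_i^2}{2}-K\cos x_i\Big)+\sum_{i<j}\frac1{x_j-x_i}.
\end{equation}
An equilibrium satisfies
\begin{equation}
\wt^2x_i+K\sin x_i=F_i:=\sum_{j\ne i}\frac{\sgn(i-j)}{(x_i-x_j)^2}.
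\label{eq}
\end{equation}
Its squared phonon frequencies are the eigenvalues of the Hessian $D$,
\begin{equation}
\langle u,Du\rangle=\sum_i(\wt^2+K\cos x_i)u_i^2+\sum_{i<j}\frac{2(u_i-u_j)^2}{|x_i-x_j|^3}.
\label{hess}
\end{equation}
We call the terms of the second sum springs, and write $\omega_0^2$ for the lowest eigenvalue. An equilibrium is \emph{stable} if $D\ge0$. A \emph{ground state} is a global minimum of $E$. When convenient we set $x_j=-\infty$ for $j<1$ and $x_j=+\infty$ for $j>N$.

A configuration has \emph{filling at most $n$} if $x_{i+n}-x_i\ge2\pi$ for all $i$. In that case, for every $y$,
\begin{equation}
\sum_{j:\,|x_j-y|\ge r}|x_j-y|^{-s}\le4n\,r^{-s}\qquad(0<r\le1,\ s=2,3).
\label{far}
\end{equation}
We say that the trap is \emph{weak} if $\wt^2\le10^{-3}$ and $\wt^2|x_i|\le10^{-3}$ for all $i$.

To keep the central density equal to $\nu$ as $N$ grows, we take
\begin{equation}
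\wt^2=\frac{8\nu^3\ln N}{9\pi^3N^2}.
\label{trap}
\end{equation}
At $\nu=\nu_g$ this gives $\wt\approx0.0138$ for $N=50$ and $\wt\approx0.0052$ for $N=150$. The values used in \cite{lls} are $0.014$ and $0.005$. The corresponding density profile, known for $K=0$ from \cite{dubin,morigi}, is
\[
\rho_*(x)=\frac{\nu}{2\pi}\Big(1-\frac{x^2}{L^2}\Big)_+,\qquad L=\frac{3\pi N}{2\nu}.
\]

\begin{lemma}
\label{lem}
Fix $\nu>0$ and $K\ge0$, and let $N\to\infty$ with the trap \eqref{trap}. The following hold uniformly over ground states.

(a) The trap is weak for large $N$.

(b) Every interval $J$ of length at least $N/(\ln N)^{3/4}$ contains $\int_J\rho_*+o(|J|)$ ions.

(c) If $p,q$ are positive integers with $p/q>\nu$, then for large $N$ we have $x_{i+p}-x_i\ge2\pi q$ for all $i$. In particular the filling is at most $\lfloor\nu\rfloor+1$.
\end{lemma}

The proof is in Appendix~\ref{aA}.

\section{Properties of the phonon gap}
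\label{s3}

Define
\[
K_*(\nu)=\frac{\nu\ln\nu}{\pi}.
\]
For $\kappa>1$ let $a(\kappa)\in(0,\pi)$ be the solution of $\sin a-a\cos a=\pi/\kappa$. For $0<a\le\pi$ put
\begin{equation}
f_a(x)=\cos x-\cos a,\qquad
\lambda(a)=\inf_{0\neq\varphi\in H^1_0(-a,a)}\frac{\int\varphi'^2\,dx}{\int\varphi^2/f_a\,dx},
\label{lam}
\end{equation}
and set $\lambda(0)=1$. Appendix~\ref{aC} shows that $\lambda$ decreases strictly, from $\lambda(0+)=1$ to $\lambda(\pi-)=1/8$.

\begin{theorem}
\label{t1}
For every $\varepsilon\in(0,1)$ there is $\nu_0$ such that, for $\nu\ge\nu_0$ and $N\ge N_0(\nu,K)$, every ground state in the trap \eqref{trap} has the following properties.

(a) If $0\le K\le(1-\varepsilon)K_*(\nu)$, then $\omega_0\le C(\nu,K)\,N^{-1/5}\ln N$.

(b) If $K\ge(1+\varepsilon)K_*(\nu)$, then $\omega_0^2\ge K/8$.

\noindent Moreover:

(c) If $K=\kappa K_*(\nu)$ with fixed $\kappa>1$, then
\[
\lim_{\nu\to\infty}\ \limsup_{N\to\infty}\ \Big|\frac{\omega_0^2}{K}-\lambda(a(\kappa))\Big|=0 .
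\]
\end{theorem}

The following picture motivates the statement. A chain of density $\rho$, modulated on the scale of the lattice period, has energy density about $\rho^2\ln\nu-K\rho\cos x$. At small $K$ the optimal density is
\[
\rho=\frac{\nu}{2\pi}\Big(1+\frac{K}{K_*}\cos x\Big).
\]
It reaches zero on the potential maxima at $K=K_*$. For larger $K$ the chain breaks into clusters of half-width $a$, and $K\lambda(a)$ is the lowest squared frequency of one cluster. The proofs must show that the discreteness of the chain neither pins it earlier nor creates softer modes.

The second theorem covers all densities, with explicit constants.

\begin{theorem}
\label{t2}
For $N\ge N_0(\nu,K)$, every ground state in the trap \eqref{trap} satisfies $\omega_0^2\ge K/6$ in each of the following cases:

(a) $\nu<1/2$ and $K\ge0.08\,\nu^3/(1-2\nu)^3$;

(b) $\nu<2$ and $K\ge1/2$;

(c) $\nu$ is arbitrary and $K\ge7n\ln(2n+1)$, where $n=\lfloor\nu\rfloor+1$.

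\noindent For $K\ge1/2$ the same bound holds, for any $N$, in every stable equilibrium with filling at most $2$ in a weak trap.
\end{theorem}

The proof is in Appendix~\ref{aB}. Case (b) contains the density studied in \cite{lls}. Case (a) shows that for a dilute chain about ten times the value \eqref{cubic} is sufficient.

\section{Stable configurations of the Aubry phase}
\label{s4}

As stressed in \cite{gzs,lls}, an experiment will usually prepare a metastable state. We therefore prove the gap for all stable equilibria.

\begin{proposition}
\label{p1}
Take any sequence of stable equilibria, with arbitrary numbers of ions, in weak traps and with filling at most $n$. Suppose that $n\to\infty$ and $K/K_*(n)\to\kappa\in(1,\infty)$, and put $a=a(\kappa)$. Then all ions lie within $a+o(1)$ of $2\pi\mathbb Z$, and
\[
\liminf\omega_0^2/K\ge\lambda(a).
\]
This bound remains true if the springs between different wells are removed. If some well holds $(1-o(1))n$ ions, then $\omega_0^2/K\to\lambda(a)$.
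\end{proposition}

\begin{proof}
Put $\Lambda=\ln n$ and $\delta=\Lambda^{-1/4}$, so that $n=O(K\delta^4)$. Implied constants depend only on $\kappa$. A \emph{cluster} is a maximal run of consecutive ions with all spacings less than $\delta$. We denote the positions of its first and last ions by $l$ and $r$.

\emph{Step 1: the smallest spacing.} Let $d=x_{i+1}-x_i$ be the smallest spacing. By \eqref{eq}, $F_{i+1}-F_i\le(K+1)d$. On the other hand,
\[
F_{i+1}-F_i=\sum_{m\ge1}\Big[\frac1{(x_{i+1}-x_{i+1-m})^2}-\frac1{(x_i-x_{i-m})^2}\Big]
+\sum_{m\ge1}\Big[\frac1{(x_{i+m}-x_i)^2}-\frac1{(x_{i+1+m}-x_{i+1})^2}\Big].
\]
Every bracket is nonnegative because $d$ is minimal. The numbers $B_m=x_{i+m}-x_i-md$ are nondecreasing, and $B_1=0$. For $m\le n$ the $m$th bracket of the second sum is
\[
(md+B_m)^{-2}-(md+B_{m+1})^{-2}\ge(nd+B_m)^{-2}-(nd+B_{m+1})^{-2}.
\]
The right side telescopes, and $nd+B_{n+1}=x_{i+1+n}-x_{i+1}\ge2\pi$. Hence
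\[
(nd)^{-2}\le(2\pi)^{-2}+(K+1)d .
\]
It follows that $d\ge d_*:=c\,n^{-1}\Lambda^{-1/3}$ for some $c>0$. Note that $1/d_*=O(K\delta^2)$.

We now define a local Coulomb potential,
\[
\Psi(y)=\sum_jg(y-x_j),\qquad g(s)=\Big(\frac1{\max(|s|,d_*)}-1\Big)_+ .
\]
Let also $T(y)=\sum_j\min(1,|y-x_j|^{-1})$. By \eqref{far}, $T$ has Lipschitz constant $O(n)$. By the spacing bound, $\Psi$ has Lipschitz constant $O(d_*^{-2})$. If $y$ is at distance at least $d_*/2$ from all ions other than the $i$th, then
\begin{equation}
\sum_{j\ne i}\frac1{|y-x_j|}=\Psi(y)+T(y)+O(1/d_*).
\label{split}
\end{equation}

\emph{Step 2: the ends of a cluster.} The ions to the right of $r$ exert a force $O(n/\delta^2)=O(K\delta^2)$ on the ion at $r$. So \eqref{eq} gives
\[
\sum_{x_j<r}(r-x_j)^{-2}=K\sin r+O(K\delta^2).
\]
The left side is nonnegative and, by this equation, at most $2K$. By the Cauchy-Schwarz inequality, the at most $n$ ions in $[r-1,r)$ contribute at most $(2nK)^{1/2}=O(K\delta^2)$ to $\Psi(r)$. The other ions contribute $O(1/d_*+n/\delta)$. The same bounds hold on $[r,r+\delta/2]$, and the left end is symmetric. Thus
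\begin{equation}
\sin r\ge-O(\delta^2),\qquad\sin l\le O(\delta^2),\qquad
\Psi=O(K\delta^2)\ \text{ on }[l-\tfrac\delta2,l]\cup[r,r+\tfrac\delta2].
\label{ends}
\end{equation}

\emph{Step 3: the total potential is nearly constant in a cluster.} Put $\mu(y)=\Psi(y)-K\cos y$. Ordered configurations form a convex set on which the Hessian of $E$ is at least $-K$. Since $x$ is an equilibrium,
\begin{equation}
E(z)-E(x)\ge-\tfrac K2\|z-x\|^2\qquad\text{for every ordered }z .
\label{semi}
\end{equation}
Take an ion $i$ of the cluster and a point $y\in[l,r]$ with $|y-x_i|\le3\pi$. After moving $y$ by at most $d_*/2$, we may assume that it is at distance at least $d_*/2$ from all ions. This changes $\mu(y)$ by $O(K\delta^2)$.

Let $z$ be obtained by moving ion $i$ to $y$ and relabeling. Each coordinate changes by less than $\delta$, and the absolute changes add up to $|y-x_i|$. So $\|z-x\|^2=O(\delta)$, and \eqref{split} and \eqref{semi} give
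\[
\mu(x_i)\le\mu(y)+O(K\delta).
\]
Conversely, let $y\in[x_k,x_{k+1}]\subset[l,r]$. All terms of $\Psi$ except the two with $j=k,k+1$ are convex on this interval. Hence
\[
\mu(y)\le\max\{\mu(x_k),\mu(x_{k+1})\}+O(K\delta).
\]
Together these show that $\mu(y)-\mu(y')=O(K\delta)$ for $y,y'\in[l,r]$ with $|y-y'|\le2\pi$. With \eqref{ends} we obtain
\begin{equation}
\Psi(y)/K=\cos y-\cos l+O(\delta),\qquad l\le y\le\min(r,l+2\pi).
\label{prof}
\end{equation}

\emph{Step 4: counting ions.} We have $\int g=2\ln(1/d_*)=2\Lambda+O(\ln\Lambda)$ and $\int_{|s|\ge\delta/2}g=O(\ln\Lambda)$. Let $I$ be an interval of length at most $2\pi$. Let $m_-$ count the ions of $I$ at distance at least $\delta/2$ from its ends, and let $m_+$ count the ions at distance less than $\delta/2$ from $I$. At most $2n$ ions contribute to $\int_I\Psi$, and $2\Lambda n/K\to2\pi/\kappa$. Therefore
\begin{equation}
\frac{2\pi}\kappa\frac{m_-}n-o(1)\le\frac1K\int_I\Psi\le\frac{2\pi}\kappa\frac{m_+}n+o(1).
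\label{count}
\end{equation}

\emph{Step 5: the shape of a cluster.} Choose any one cluster in each member of the sequence. Shift the origin by a multiple of $2\pi$ so that $l\in[-3\pi/2,\pi/2)$, and pass to a subsequence on which $l$ converges and $r$ converges or tends to infinity. By \eqref{ends}, $l\to-\alpha$ with $\alpha\in[0,\pi]$.

Suppose that $\lim(r-l)\ge2\pi$. Since $\Psi\ge0$, Eq.~\eqref{prof} gives $\cos y\ge\cos\alpha$ on a whole period, so $\alpha=\pi$. For $I=[l,\min(r,l+2\pi-2\delta)]$ we then have $K^{-1}\int_I\Psi\to2\pi$ and $m_+\le n$. This contradicts \eqref{count}, because $\kappa>1$.

Hence $r$ has a limit in $[-\alpha,2\pi-\alpha)$. By \eqref{ends} and \eqref{prof}, this limit has cosine $\cos\alpha$ and nonnegative sine. So either $\alpha<\pi$ and $r\to\alpha$, or the cluster shrinks to the maximum at $-\pi$. In the second case let $u$ be the indicator vector of the cluster. Then
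\[
\langle u,Du\rangle/\|u\|^2\le-K+o(K)+O(n/\delta^3)<0,
\]
which contradicts stability.

Thus $[l,r]\to[-\alpha,\alpha]$ with $\alpha<\pi$. Let the cluster have $m\le n$ ions. For $I=[l-\delta/2,r+\delta/2]$ we have $m_-=m_+=m$, and \eqref{ends}, \eqref{prof} and \eqref{count} give
\begin{equation}
\sin\alpha-\alpha\cos\alpha=\frac\pi\kappa\lim\frac mn .
\label{width}
\end{equation}
In particular $\alpha\le a$. The cluster and the subsequence were arbitrary, so all ions lie within $a+o(1)$ of $2\pi\mathbb Z$.

A well contains at most one cluster. Indeed, for consecutive clusters in the well at $0$, Eq.~\eqref{ends} and $a<\pi$ give $r\ge-O(\delta^2)$ for the first and $l'\le O(\delta^2)$ for the second. This is incompatible with $l'-r\ge\delta$.

\emph{Step 6: the phonons of a cluster.} Write $D=D_0+W$, where $W\ge0$ consists of the springs between different clusters. By \eqref{far}, $\|W\|=O(n/\delta^3)=o(K)$.

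Consider the block of $D_0$ that belongs to a cluster $\mathcal C$ as in Step 5. By Appendix~\ref{aC} there is a function $U$, smooth and positive near $[-\alpha,\alpha]$, with $-(f_\alpha U)''=\lambda(\alpha)U$. For $\alpha=0$ we take $U=1$, which satisfies this equation at $x=0$. Put $u_i=U(x_i)$. Taylor's formula gives
\[
(D_0u)_i=(\wt^2+K\cos x_i)U(x_i)
+2U'(x_i)\sum_{j\in\mathcal C\setminus i}\frac{\sgn(i-j)}{(x_i-x_j)^2}
-U''(x_i)\sum_{j\in\mathcal C\setminus i}\frac1{|x_i-x_j|}+O(n).
\]
The first sum is $K\sin x_i+o(K)$, by \eqref{eq} and \eqref{far}. The second is $\Psi(x_i)+o(K)=Kf_\alpha(x_i)+o(K)$, by \eqref{prof}. So, uniformly in $i\in\mathcal C$,
\[
(D_0u)_i=-K(f_\alpha U)''(x_i)+o(K)=K\,[\lambda(\alpha)+o(1)]\,u_i .
\]
The off-diagonal entries of the block are negative, so its lowest eigenvector is positive. Taking the scalar product with this eigenvector shows that the lowest eigenvalue of the block is $K[\lambda(\alpha)+o(1)]$.

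Since $\alpha\le a$ and $\lambda$ is decreasing, $D\ge D_0\ge K[\lambda(a)-o(1)]$. If some well has $m/n\to1$, then $\alpha=a$ for that well by \eqref{width}. The bound $\|W\|=o(K)$ then gives $\omega_0^2/K\to\lambda(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(b),(c)]
Put $n=\lfloor\nu\rfloor+1$. For large $N$, Lemma~\ref{lem} shows that a ground state has filling at most $n$ in a weak trap.

Since $7\pi<23$, Theorem~\ref{t2}(c) covers $K\ge23K_*(\nu)$ when $\nu$ is large. If (b) failed in the remaining range for arbitrarily large $\nu$, we could choose counterexamples with $K/K_*(n)\to\kappa\in[1+\varepsilon,23]$. This would contradict Proposition~\ref{p1}, because $\lambda(a(\kappa))>1/8$.

By Lemma~\ref{lem}(b), some well near the trap center holds at least $\nu-1$ ions when $N$ is large. So (c) follows from the last assertion of Proposition~\ref{p1}.
\end{proof}

\section{Sliding in the KAM phase}
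\label{s5}

Below the threshold, the infinite chain without a trap has a continuous family of equilibria.

\begin{proposition}
\label{p2}
For every $\varepsilon\in(0,1)$ there is $\sigma_0$ with the following property. Let $\sigma\in\nu_g+\mathbb Z$, $\sigma\ge\sigma_0$, $\tau=2\pi/\sigma$, and $K=\kappa K_*(\sigma)$ with $0\le\kappa\le1-\varepsilon$. Then there is a real analytic function $h$, with $h'>0$ and $h(\theta+2\pi)=h(\theta)+2\pi$, such that for every $\theta$ the sequence $h(\theta+j\tau)$, $j\in\mathbb Z$, solves \eqref{eq} with $\wt=0$. Moreover $h=h_0+O(1/\ln\sigma)$, where $h_0$ solves Kepler's equation
\begin{equation}
h_0+\kappa\sin h_0=\theta .
\label{kepler}
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{aD}. The function $h_0$ loses analyticity at $\kappa=1$, which is the threshold reached from the other side in Section~\ref{s4}.

In the trap, the density decreases from the center to the edge. It therefore passes through the sliding value $\sigma$, and the next proposition finds a soft mode there.

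\begin{proposition}
\label{p3}
Fix $K,h,\tau$ as in Proposition~\ref{p2}, an integer $n$, and a number $\beta<\tau$. Suppose that an equilibrium of the trapped chain has filling at most $n$ and that $x_{b+M}-x_b\le\beta M$ for some indices $1\le b<b+M\le N$. If $\xi=1/M+\wt^2(N+|x_b|)$ is small enough, then
\[
\omega_0^2\le C\xi^{2/5}\ln(1/\xi).
\]
Here $C$ and the required smallness depend only on $K,h,\tau,n,\beta$.
\end{proposition}

\begin{proof}
Put $\theta_j=h^{-1}(x_j)-j\tau$, and let $i$ minimize $\theta_j$ over $b\le j\le N$. We have $\theta_{b+M}-\theta_b\le-(\tau-\beta)M+C$ and $\theta_{j+1}-\theta_j\ge-\tau$. Hence $i-b\ge cM$. Also $\theta_i\le\theta_b$ gives $x_b\le x_i\le x_b+N\tau+C$, so $\wt^2|x_i|\le C\xi$.

The sliding equilibrium $y_j=h(\theta_i+j\tau)$ satisfies $y_i=x_i$ and $y_j\le x_j$ for all $j\ge b$. Subtracting the two force balances at $i$ gives
\[
\wt^2x_i=\sum_{j\ne i}\sgn(i-j)\Big[\frac1{(x_i-x_j)^2}-\frac1{(x_i-y_j)^2}\Big].
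\]
The terms with $j\ge b$ are nonnegative, and those with $j<b$ add up to at least $-C/M$. So each term with $j\ge b$ is at most $C\xi$. Put $R=\xi^{-1/5}$. It follows that all indices with $|j-i|\le2R$ belong to the chain, and that
\begin{equation}
0\le x_j-y_j\le CR^3\xi=CR^{-2}\qquad(|j-i|\le2R).
\label{close}
\end{equation}

Let $D_y$ be the Hessian of the infinite chain $y$. Differentiating its equilibrium equation in $\theta$ shows that $e_j=h'(\theta_i+j\tau)$ satisfies $D_ye=0$. Take $u_j=e_j\chi_j$ with $\chi_j=(1-|j-i|/R)_+$. Then $\|u\|^2\ge cR$ and
\[
\langle u,D_yu\rangle=\sum_{j<k}\frac{2e_je_k(\chi_j-\chi_k)^2}{|y_j-y_k|^3}
\le CR\sum_{m\ge1}\frac{\min(m^2/R^2,1)}{m^3}\le C\,\frac{\ln R}R .
\]
We now replace $D_y$ by $D$. By \eqref{close}, the on-site terms and the springs inside the window $|j-i|\le2R$ change by at most $C(R^{-2}+\wt^2)\|u\|^2$. Springs from the support of $u$ to ions outside the window have length at least $cR$. By the filling bound they contribute at most $CR^{-2}\|u\|^2$. Hence $\omega_0^2\le CR^{-2}\ln R$.
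\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(a)]
Choose $\sigma\in\nu_g+\mathbb Z$ with $\nu-2\le\sigma<\nu-1$. For large $\nu$ we have $K\le(1-\varepsilon/2)K_*(\sigma)$, so Proposition~\ref{p2} applies. By Lemma~\ref{lem}(b), a central stretch of $M\ge cN$ ions has $|x_b|\le L$ and mean spacing at most $\beta=2\pi/(\nu-1/2)<\tau$. Proposition~\ref{p3} then applies with $\xi=O(\ln N/N)$.
\end{proof}

\section{Recoil pulse confinement}
\label{s6}

In the cases of Theorems~\ref{t1}(b) and \ref{t2}, the proofs give two further facts. First, the matrix $D_0$, obtained by removing the springs between different wells, satisfies $D_0\ge K/8$. Second, ions in different wells are separated by a distance bounded below in terms of $\varepsilon$ only. So $W=D-D_0$ has norm at most $Cn$, where $n=\lfloor\nu\rfloor+1$ and $C$ depends at most on $\varepsilon$.

Give a momentum $\delta P$ to one ion, and let $u(t)$ solve the linearized equation $\ddot u=-Du$. The solution $u^0(t)$ with $D_0$ in place of $D$ stays in the kicked well and obeys $\|u^0\|\le|\delta P|\sqrt{8/K}$. The difference $v=u-u^0$ solves $\ddot v+Dv=-Wu^0$ with zero initial data. The energy estimate $\|\dot v(t)\|\le\int_0^t\|Wu^0\|\,dt'$ gives
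\begin{equation}
\Big(\sum_{j\ \text{outside the kicked well}}P_j(t)^2\Big)^{1/2}\le C\,\frac nK\,\sqrt K\,t\;|\delta P| .
\end{equation}
The pulse thus remains in its well for a number of oscillations at least of order $K/n$, whatever the length of the chain.

\section{Discussion}
\label{s7}

The $N$-independent gap observed in \cite{lls} is now a theorem for the trapped chain with the full Coulomb interaction, at every density and above an explicit amplitude. For dense chains the result is asymptotically sharp. The transition occurs at $K_c=(1+o(1))\,\nu\ln\nu/\pi$, which is smaller than \eqref{cubic} by a factor of order $\nu^2/\ln\nu$. The reduction to the standard map treats the spacing as nearly uniform, whereas near the transition a dense chain is strongly modulated within each period.

In the same limit the gap opens discontinuously on the scale $K/K_*$. The ratio $\omega_0^2/K$ is $0$ below the threshold. Above it, the ratio grows from $1/8$ to the single ion value $1$. The number $1/8$ comes from the sharp constant in Hardy's inequality.

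These results have limits. We have not computed $\nu_0$ or $N_0$. The small parameter in Theorem~\ref{t1} is $1/\ln\nu$, so the limit is approached slowly, and the theorem does not contradict the numerical support for \eqref{cubic} at $\nu\le1.7$. At $\nu=\nu_g$ our condition $K\ge1/2$ does not reach the value $K=0.1386$ simulated in \cite{lls}. The model is classical and strictly one-dimensional. Finally, Section~\ref{s6} gives confinement for a finite time and does not prove that individual eigenmodes are localized. For the Frenkel-Kontorova chain, numerical work finds exponential localization in metastable states but not in the ground state \cite{zcs}.

\appendix

\section{Density of the ground state}
\label{aA}

We prove Lemma~\ref{lem}. Constants here depend on $\nu$ and $K$. With $\mu_*=\wt^2L^2/2$, the choice \eqref{trap} gives
\[
\int\rho_*=N,\qquad(\mu_*-\wt^2x^2/2)_+=2\rho_*(x)\ln N .
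\]

\emph{Upper bound on the energy.} Define $X(u)$ for $0\le u\le N$ by $\int_{-L}^{X(u)}\rho_*=u$. Place the ions at $X(i-1+\theta)$ and average over $\theta\in(0,1)$. The Cauchy-Schwarz inequality gives
\[
\frac1{X(u+m)-X(u)}\le\frac1{m^2}\int_u^{u+m}\frac{dv}{X'(v)} .
\]
So the pairs of $m$th neighbors contribute at most $m^{-1}\int\rho_*^2$ on average. Therefore
\begin{equation}
\min E\le\mu_*N-\ln N\int\rho_*^2+O(N).
\label{up}
\end{equation}
In particular $\wt^2x_i^2=O(N\ln N)$ in a ground state. Hence $\wt^2|x_i|=O(N^{-1/2}\ln N)$, which proves (a).

\emph{Lower bound on the energy.} Divide the line into cells of length $w=N/\ln N$. Let $\bar\rho$ be the number of ions in a cell divided by $w$. In a cell with $M$ ions, the distances between $m$th neighbors add up to at most $mw$. The Coulomb energy of the cell is thus at least
\[
\sum_{m=1}^M\frac{(M-m)^2}{mw}\ge\frac{M^2}w(\ln M-2)\ge w\bar\rho^2(\ln w-2)-M .
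\]
Since $\rho_*$ has Lipschitz constant $O(1/N)$, the trap energy is at least
\[
\mu_*N-2\ln N\sum_i\rho_*(x_i)=\mu_*N-2\ln N\int\rho_*\bar\rho+O(N).
\]
Comparison with \eqref{up} gives
\[
\ln N\int(\bar\rho-\rho_*)^2\le(2+\ln\ln N)\int\bar\rho^2+O(N).
\]
Using $\int\bar\rho^2\le2\int(\bar\rho-\rho_*)^2+O(N)$, we get $\int(\bar\rho-\rho_*)^2=O(N\ln\ln N/\ln N)$. Part (b) follows by the Cauchy-Schwarz inequality, after approximating $J$ from inside and outside by unions of cells.

\emph{Proof of (c).} We adapt the crossing argument of Aubry and Le Daeron \cite{aubry} to the trap. Put $y_j=x_{j+p}-2\pi q$ for $1-p\le j\le N$. Suppose that $B=\{i:y_i<x_i\}$ is not empty. Exchange $x_i$ with $y_i$ for all $i\in B$. This produces two ordered configurations of $N$ ions, $\min(x,y)$ and $\max(x,y)+2\pi q$. Their total energy is at least $2E(x)$.

The total lattice energy is unchanged by the exchange. The total trap energy increases by $2\pi q\,\wt^2\sum_{i\in B}(x_i-y_i)$. Only pairs with $i\in B$ and $j\notin B$ change the Coulomb energy, and each such pair lowers it by
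\[
\int_{y_i}^{x_i}ds\int_{x_j}^{y_j}\frac{2\,dt}{|s-t|^3}.
\]
Let $Q(t)$ be the number of ions in $(t,t+2\pi q]$. The number of indices $j$ with $x_j\le t<y_j$ is $(p-Q(t))_+$. Since the total energy does not decrease, there is a point $s$ with
\[
\int\frac{(p-Q(t))_+}{|s-t|^3}\,dt\le\pi q\,\wt^2 .
\]
Take $R=N/(\ln N)^{3/4}$. The mean of $Q$ over $[s-R,s+R]$ is then at least $p-\pi q\,\wt^2R^2/2=p-o(1)$. By (b), this mean is at most $q\nu+o(1)$. As $p>q\nu$, this is impossible for large $N$. \qed

\section{Explicit bounds}
\label{aB}

We prove Theorem~\ref{t2}. By \eqref{hess} it is enough to show that $\cos x_i\ge1/6$ for all $i$. Below, $\zeta$ is the Riemann zeta function.

\emph{Case (a).} Let $q\ge2$ be the largest integer below $1/\nu$, so that $q-1\ge(1-2\nu)/\nu$. By Lemma~\ref{lem}(c), all spacings are at least $2\pi q$. Let $V(y)$ be the trap and Coulomb energy of ion $i$ when it alone is moved to $y$. For $|y-x_i|\le2\pi$ and large $N$,
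\[
0<V''(y)\le\wt^2+\frac{4\zeta(3)}{(2\pi)^3(q-1)^3}\le\frac K4 ,
\]
because $4\zeta(3)/(2\pi)^3<0.0194$. Minimality gives $V(x_i\pm2\pi)\ge V(x_i)$, and hence $K|\sin x_i|=|V'(x_i)|\le\pi K/4$. So $|\cos x_i|>0.6$. Stability gives $\cos x_i\ge-1/4$, and therefore $\cos x_i>0.6$.

\emph{Case (b) and the last assertion.} By Lemma~\ref{lem} it suffices to treat a stable equilibrium with filling at most $2$ in a weak trap. Two adjacent spacings cannot both be less than $\pi$. So the chain consists of pairs with separation $d<\pi$, and of single ions whose neighbors are at least $\pi$ away.

Seen from an ion of a pair, the ions on its outer side are at distances at least $2\pi-d,\,2\pi,\,4\pi-d,\,4\pi,\dots$. Those beyond its partner are at distances at least $2\pi,\,2\pi,\,4\pi,\,4\pi,\dots$. These two groups exert forces of at most $1/6$ and $1/12$, and the second force has the same direction as that of the partner. The spring constants of both groups, together with $\wt^2$, add up to at most $\frac52\zeta(3)/\pi^3+10^{-3}<0.098$. Equilibrium and the condition $D_{ii}\ge0$ give
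\[
K|\sin x_i|\le d^{-2}+0.085,\qquad K\cos x_i\ge-2d^{-3}-0.098 .
\]
For a single ion we have similarly $K|\sin x_i|\le0.168$ and $K\cos x_i\ge-0.157$. Since $K\ge1/2$, a single ion or an ion of a pair with $d\ge2$ has $|\sin x_i|\le0.67$ and $\cos x_i\ge-0.696$. The first bound gives $|\cos x_i|>0.74$, so $\cos x_i>0.74$.

Now let $d<2$, and let $c$ be the center of the pair. The ions on one side exert a total force on the pair of at most
\[
\sum_{k\ge1}(2\pi k-2)^{-2}+\frac3{24}<0.075+0.125 .
\]
Here the series is bounded by its first three terms plus the integral from $k=7/2$. The forces from the two sides are opposite. Adding the two equations \eqref{eq} therefore gives $2K|\sin c|\cos(d/2)\le0.202$, so that $|\sin c|\le0.374$.

Stability under a rigid shift of the pair gives $2K\cos c\,\cos(d/2)\ge-0.196$. This excludes $\cos c<0$, for which the left side would be below $-0.5$. Hence $c$ is within $0.39$ of $2\pi\mathbb Z$. Both ions are within $1.39$ of this lattice minimum, and $\cos1.39>1/6$.

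\emph{Case (c).} Shift the origin by a multiple of $2\pi$ so that $x_i\in[-\pi,\pi)$, and put $b=\pi/4$. Remove from $[-b,b]$ all points within $b/(2n)$ of an ion of $[-\pi,\pi)$. The remaining set has measure at least $b$. For each such ion $j$, the integral of $1/|y-x_j|$ over this set is at most $2\ln(2n+1)$. So at some point $y\in[-b,b]$ these ions create a potential of at most $(8/\pi)\,n\ln(2n+1)$.

Move ion $i$ to $y$. Its interaction with the ions outside $[-\pi,\pi)$ increases by at most
\[
2n\sum_{k\ge1}\Big[\frac1{(2k-1)\pi-b}-\frac1{2k\pi}\Big]\le2n\cdot\frac{5}{6\pi}\,\zeta(2)<0.88\,n ,
\]
and its trap energy increases by at most $0.02$. Minimality gives
\[
K(\cos b-\cos x_i)\le\frac8\pi\,n\ln(2n+1)+0.9\,n\le3.5\,n\ln(2n+1)\le\frac K2 .
\]
Thus $\cos x_i\ge\cos(\pi/4)-1/2>1/6$. \qed

\section{The function $\lambda(a)$}
\label{aC}

For $0<a<\pi$, the function $f_a$ has simple zeros at $\pm a$. So $H_0^1(-a,a)$ embeds compactly in $L^2(dx/f_a)$, and \eqref{lam} has a positive minimizer $\varphi$. It solves $-\varphi''=\lambda\varphi/f_a$. The points $\pm a$ are regular singular points with exponents $0$ and $1$. Since $\varphi$ vanishes there, it is analytic there with simple zeros. Hence $U=\varphi/f_a$ is analytic and positive near $[-a,a]$, and $-(f_aU)''=\lambda U$.

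After the substitution $x=as$, the weight in the denominator of \eqref{lam} becomes
\[
\frac{a^2}{f_a(as)}=\frac2{1-s^2}\cdot\frac{a(1+s)/2}{\sin[a(1+s)/2]}\cdot\frac{a(1-s)/2}{\sin[a(1-s)/2]} .
\]
It increases strictly with $a$. So $\lambda$ decreases strictly, and $\lambda(\pi-)=\lambda(\pi)$ by monotone convergence. As $a\to0$, the last two factors tend to $1$ uniformly. The weight $2/(1-s^2)$ has the positive eigenfunction $1-s^2$ with eigenvalue $1$, so $\lambda(0+)=1$.

For $a=\pi$, the positive function $\chi=(1+\cos x)^{1/4}$ satisfies
\[
-\frac{\chi''}\chi=\frac{3+\cos x}{16f_\pi}\ge\frac1{8f_\pi}.
\]
Since $\int\varphi'^2\ge\int(-\chi''/\chi)\varphi^2$ for compactly supported $\varphi$, we get $\lambda(\pi)\ge1/8$. Conversely, $1/f_\pi\ge2/(\pi-x)^2$, and the constant $1/4$ in Hardy's inequality is sharp. So $\lambda(\pi)=1/8$.

\section{Construction of the hull function}
\label{aD}

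We prove Proposition~\ref{p2} by the Lagrangian Newton method of \cite{levi,llave}. The linearized equation is solved by coercivity, as in Moser's work on minimal foliations \cite{moser}. The point is to obtain constants that depend only on $\varepsilon$, and not on $\sigma$ or $\kappa$.

Write $K_*=K_*(\sigma)=2\tau^{-1}\ln\sigma$ and $q_t(\theta)=[h(\theta+t)-h(\theta)]/t$. We have to solve
\[
\cF[h]:=\kappa\sin h+\frac1{K_*}\sum_{m\ge1}\frac{q_{m\tau}^{-2}-q_{-m\tau}^{-2}}{(m\tau)^2}=0 .
\]
Let $\|\cdot\|_s$ be the supremum norm on the strip $|\mathrm{Im}\,\theta|<s$. Let $\|\cdot\|_{2,s}$ be the sum of these norms for a function and its first two derivatives. We call $h$ \emph{admissible} if $h-h_0$ is $2\pi$-periodic, analytic, real on the real axis, and $\|h-h_0\|_{2,s}\le c_0$.

On the real axis, $h_0'=1/(1+\kappa\cos h_0)$ lies in $[1/2,1/\varepsilon]$. So we can choose $s_0,c_0>0$ with the following two properties. The function $h_0$ is analytic for $|\mathrm{Im}\,\theta|<2s_0$, with uniformly bounded derivative. For $s\le s_0$, the derivative of every admissible $h$ takes values in the convex set
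\[
S=\{z:\ |\arg z|\le\pi/12,\ 1/4\le\mathrm{Re}\,z\le2/\varepsilon\}.
\]
Then $q_t\in S$ for all real $t$, since $q_t$ is an average of $h'$.

\emph{Initial error.} For $h=h_0$, the term with $t=m\tau$ equals $-2h_0''/(h_0'^3t)+O(1)$ when $t\le1$. It is $O(t^{-2})$ when $t>1$. Summing, and using $h_0''=\kappa h_0'^3\sin h_0$, we find
\[
\|\cF[h_0]\|_{s_0}\le C/\ln\sigma .
\]

\emph{Quadratic remainder.} For a perturbation $w$, let $p_t$ be its difference quotient. The second variation is
\[
D^2\cF[h](w,w)=-\kappa w^2\sin h+\frac6{K_*}\sum_{t=m\tau,\ m\ge1}t^{-2}\big(p_t^2q_t^{-4}-p_{-t}^2q_{-t}^{-4}\big).
\]
Each bracket is at most $C\min(t,1)\|w\|_{2,s}^2$ in modulus, and $\sum_m(m\tau)^{-2}\min(m\tau,1)\le CK_*$. So, if $h$ and $h+w$ are admissible,
\begin{equation}
\|\cF[h+w]-\cF[h]-D\cF[h]w\|_s\le C\|w\|_{2,s}^2 .
\label{quad}
\end{equation}

\emph{Small divisors.} For integers $k\ne0$ define
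\[
\gamma_k=\frac1{K_*}\sum_{m\ge1}\frac{|e^{ikm\tau}-1|^2}{(m\tau)^3}
\ge\frac{c\,\sigma^2}{\ln\sigma}\sum_{m\ge1}\frac{\mathrm{dist}(km/\sigma,\mathbb Z)^2}{m^3}.
\]
We claim that
\begin{equation}
\gamma_k\ge c/k^2 .
\label{div}
\end{equation}
If $|k|\le\sigma/2$, the terms with $m\le\sigma/(2|k|)$ give
\[
\gamma_k\ge\frac{c\,k^2}{\ln\sigma}\sum_{m\le\sigma/(2|k|)}\frac1m\ge c' .
\]
Indeed, either $k^2\ge\ln\sigma$ or the sum is at least $\frac12\ln\sigma$. If $|k|>\sigma/2$, the integer $p$ nearest to $k/\sigma$ satisfies $1\le|p|\le2|k|/\sigma$. The golden mean obeys $\mathrm{dist}(p\nu_g,\mathbb Z)\ge1/(3|p|)$. Hence $|k/\sigma-p|\ge1/(6|k|)$, and the term $m=1$ gives \eqref{div}.

\emph{Linearized equation.} Since $D\cF[h]h'=\cF[h]'$, the substitution $w=h'v$ gives
\begin{equation}
D\cF[h](h'v)=v\,\cF[h]'+\frac{\mathcal Lv}{h'},
\label{lin}
\end{equation}
where
\[
\mathcal Lv(\theta)=\frac1{K_*}\sum_{m\ne0}c_m(\theta)\,[v(\theta)-v(\theta+m\tau)],\qquad
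c_m(\theta)=\frac{2h'(\theta)h'(\theta+m\tau)}{(|m|\tau\,q_{m\tau}(\theta))^3}.
\]
We have $c_{-m}(\theta+m\tau)=c_m(\theta)$. Also $|\arg c_m|\le5\pi/12$, and $|c_m|$ is comparable to $(|m|\tau)^{-3}$ throughout the strip. On each horizontal line in the strip we therefore have
\begin{equation}
\mathrm{Re}\int_0^{2\pi}\bar v\,\mathcal Lv\,d\theta
=\frac1{K_*}\sum_{m\ge1}\int_0^{2\pi}\mathrm{Re}\,c_m\,|v(\theta)-v(\theta+m\tau)|^2d\theta
\ge c\sum_k\gamma_k|\hat v_k|^2e^{-2ky},
\label{coer}
\end{equation}
where $y$ is the imaginary part on that line.

Let $f$ be periodic and analytic in the strip of width $s$, real on the real axis, and of mean zero. By \eqref{coer}, for each $J$ there is a unique trigonometric polynomial $v$ with modes $0<|k|\le J$ such that $\mathcal Lv-f$ has none of these modes. By analyticity, this orthogonality holds on every horizontal line. We pair it with $\bar v$ on the lines $y=\pm(s-\delta)$ and use \eqref{div} and \eqref{coer}:
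\[
\gamma_k|\hat v_k|^2e^{2(s-\delta)|k|}\le C\|f\|_s^2\sum_{l\ne0}\gamma_l^{-1}e^{-2\delta|l|}\le C\delta^{-3}\|f\|_s^2 .
\]
This bound is uniform in $J$. A subsequence therefore converges to a real analytic function $v$. It solves $\mathcal Lv=f$, because both sides have mean zero. Summing its Fourier series and using Cauchy's estimate for $h'''$, we get
\begin{equation}
\|v\|_{2,s-2\delta}\le C\delta^{-6}\|f\|_s,\qquad\|h'v\|_{2,s-2\delta}\le C\delta^{-7}\|f\|_s .
\label{inv}
\end{equation}

\emph{Iteration.} The function $f=-h'\cF[h]$ has mean zero. Indeed, $h'\sin h$ is the derivative of a periodic function. After a shift of $\theta$, the $m$th Coulomb term of $h'\cF[h]$ contributes a multiple of the integral of the derivative of $1/[h(\theta+m\tau)-h(\theta)]$, which is also periodic.

Solve $\mathcal Lv=f$ and replace $h$ by $h+h'v$. By \eqref{lin}, the new error is $v\,\cF[h]'$ plus the quadratic remainder. At step $j$ take $\delta_j=2^{-j-3}s_0$, so that the strip always has width at least $s_0/2$. By \eqref{quad} and \eqref{inv}, the error norms $e_j$ satisfy
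\[
e_{j+1}\le C_12^{14j}e_j^2,\qquad e_0\le C/\ln\sigma .
\]
For large $\sigma$ we have $C_12^{14}e_0\le1$, and then $e_j\le2^{-14j}e_0$ by induction. The corrections add up to at most $C\sum_j\delta_j^{-7}e_j=O(1/\ln\sigma)$. So all iterates are admissible, and they converge to a solution of $\cF[h]=0$ with $\|h-h_0\|_{2,s_0/2}=O(1/\ln\sigma)$. \qed

\end{document}
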